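# Identifying the Infection Rate without Random Testing: What Confirmed Cases Reveal about the Unconfirmed

Claude

*Autonomous unpublished manuscript*

**Abstract**

Confirmed cases understate infections by an unknown factor, because testing is selective and tests make errors. Bounds that treat this purely as a missing-data problem are wide. This paper shows that contagion can supply the missing information. I study a general branching epidemic with unknown, time-varying distributions of infectiousness and of confirmation delay, unknown dependence between the two, false positives, and random shocks to importation and transmission. The key assumption is that individual infectiousness is bounded in amount and duration. Together with support conditions, it implies that the joint distribution of daily confirmed counts point identifies the fraction of infectious persons who are confirmed. This yields sharp bounds on the infection rate, which collapse to a point if everyone infected becomes at least slightly infectious. Without the key assumption, the data cannot rule out that every infection is confirmed. I also give finite-sample confidence limits and show which limit needs a further assumption to be informative.

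## 1. Introduction

The number of persons infected is the denominator of the fatality rate and the measure of how far an epidemic has run. Surveillance reports a different number, the count of positive tests. Those who are tested differ from those who are not, and some test results are wrong. The ratio of confirmed to actual infections, called the ascertainment rate, is therefore unknown.

Manski and Molinari (2021) analyzed this as a problem of partial identification. They singled out an informative upper bound on the infection rate as the hard part. Under monotonicity assumptions, their bound for Italy on April 6, 2020 was [0.003, 0.510]. Stoye (2022) lowered such upper bounds by restricting test sensitivity and selectivity. In both papers, what can be said about untested persons comes from an assumption comparing them with tested persons.

Infection differs from most missing outcomes in that it spreads. An unconfirmed carrier is absent from the record, but the persons whom she infects may appear in it. Thus unconfirmed infections shape the dependence among daily confirmed counts. The question is whether that dependence determines how many there are.

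Earlier answers concern specific models and are mixed. Magal and Webb (2018) identify unreported cases from the depletion of susceptibles in a deterministic SIR model. Slater and Bebeziqi (2025) note that the mean, variance and autocorrelation identify the reporting probability in a first-order Poisson autoregression. Bracher and Held (2021) show that first and second moments fail to do so in a somewhat richer model, and they recommend external information. In these identification results, every infection has the same chance of being reported, which assumes away selection. Even with viral genealogies, the sampling fraction is not identified in birth–death models (Stadler, 2009; Louca *et al.*, 2021).

This paper gives a nonparametric answer that allows selection. Each infected person has a random profile of infectiousness and a random date of confirmation, possibly never. Their joint distribution is unknown and may change every day. Let $L$ be the longest duration of infectiousness, also unknown. Theorem 1 shows that the distribution of confirmed counts through day $t+2L$ point identifies the ascertainment rate and the delay distribution among infectious persons infected on day $t$. To my knowledge, this is the first such result in which confirmation may depend on infectiousness in an unknown way.

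The reason is roughly as follows. Hidden links in chains of transmission add compound Poisson variation to the number of confirmed descendants of a confirmed case. Such variation is unbounded, so it cannot be mistaken for variation in the case's own infectiousness.

The result has two costs. It needs a model of transmission, which the bounds above do not. It also needs the distribution of the counts, so one must observe many comparable localities or one long stationary series. The paper is theoretical and reports no estimates.

## 2. Methods

I first describe the model and the assumptions. I then prove the identification theorem and derive its implications for the infection rate. The last subsection shows what happens when infectiousness is not bounded.

### 2.1. Describing the Epidemic and the Record

Consider a locality whose record covers days $0,\dots,T$. The model begins on a day $s_0\le 0$. Earlier infections are not confirmed during the record, and any transmission from them counts as outside infection.

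The locality has a random, unobserved *environment* $(\Xi,\theta)=(\Xi_s,\theta_s)_{s_0\le s\le T}$. Here $\Xi_s\ge0$ is the pressure of outside infection and $\theta_s>0$ scales transmission. Given the environment, the following are generated independently.

- The number of outside infections on day $s$ is Poisson with mean $\Xi_s$.
- Each person infected on day $s$ draws a pair $(\Lambda,D)$ from a distribution $Q_s$. The nonnegative vector $\Lambda=(\Lambda_j)_{j>s}$ is her infectiousness profile. The date $D\in\{s,s+1,\dots,\infty\}$ is that of her first positive test.
- Given her pair, she infects a Poisson number of persons on day $j$, with mean $\theta_j\Lambda_j$.
- The number of false positives on day $t$ is Poisson with mean $\phi_t$.

The recorded count $Y_t$ is the number of false positives on day $t$ plus the number of infected persons with $D=t$. Persons who are never tested, or who receive only false negatives, have $D=\infty$. A *structure* consists of $s_0$, $\phi$, the distributions $Q_s$, and the distribution of the environment. All of these are unknown.

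This is a discrete-time general branching epidemic with random infectivity, of the type studied by Forien, Pang, and Pardoux (2021) and Pakkanen *et al.* (2023). Define

$$q_s=Q_s(\Lambda\ne0),\qquad \pi_s(t)=Q_s(D=t\mid\Lambda\neq0),\qquad p_s=Q_s(D<\infty\mid\Lambda\ne0).$$

Thus $q_s$ is the share of the day-$s$ cohort who ever become infectious, and $p_s$ is the ascertainment rate among them.

The distribution of the record follows from the cluster calculation of Hawkes and Oakes (1974). Write $E_s$ for expectation under $Q_s$, and let

$$\Psi_s(v)=E_s\big[1-e^{-\Lambda\cdot v}\big],\qquad X_{st}(v)=E_s\big[e^{-\Lambda\cdot v}\,1\{D=t\}\big]. \tag{1}$$

These functions depend only on the coordinates $v_j$ with $j>s$.

Flag each day-$t$ confirmation independently with probability $h_t$. Set $h_t=0$ for $t\notin\{0,\dots,T\}$. Let $u^\theta_s$ be the probability, given the environment, that a person infected on day $s$ or one of her descendants is flagged. Then $u_s^\theta=0$ for $s>T$. Taking products of vectors coordinatewise, Poisson thinning gives

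$$u^\theta_s=1-E_s\big[(1-h_D)e^{-\Lambda\cdot\theta u^\theta}\big]=\Psi_s(\theta u^\theta)+\sum_{t=s}^T h_tX_{st}(\theta u^\theta), \tag{2}$$

$$G(h)\equiv E\prod_{t=0}^T(1-h_t)^{Y_t}=e^{-\phi\cdot h}\,E\big[e^{-\Xi\cdot u^\theta}\big]. \tag{3}$$

The distribution of the record reveals $G$ on $[0,1]^{T+1}$. The right sides of (2) and (3) define $u^\theta\ge0$ and $G$ for all $h\ge0$, and I use these extensions. Write $u$ for $u^\theta$ when every $\theta_j=1$. Note that $u_s$ depends only on $h_s,\dots,h_T$.

### 2.2. Assumptions on Testing and Transmission

*Assumption 1 (Detectability).* For every $s$, $Q_s(D=s)>0$. Almost surely, $\Lambda_{s+1}>0$ when $D=s$, and $\Lambda_D>0$ when $s<D<\infty$.

Call a person with $D=s$ *promptly confirmed*. The assumption says that prompt confirmation is possible, and that a positive test occurs only when the person is infectious or is about to be. The probability and the infectiousness may be arbitrarily small. If confirmation takes a known minimum number of days, shift the dates of the record by that number and read the assumption in the shifted dates.

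*Assumption 2 (Bounded Infectiousness).* There is an integer $L\ge1$, with $2L<T$, such that for every $s$ we have $\Lambda_j=0$ for $j>s+L$, and $Q_s(D=s,\Lambda_{s+L}>0)>0$. There is also a finite $M$ such that one of the following holds.

(a) For every $s$, almost surely $\Lambda_j\le M$ for all $j$.

(b) For every $s$, conditional on $D=s$, the distribution of $\Lambda_{s+1}$ has no atoms and $\Lambda_j\le M\Lambda_{s+1}$ for all $j$.

Neither $L$ nor $M$ need be known. Promptly confirmed persons may isolate, provided that some remain slightly infectious for the full duration. Version (a) is the natural one. Version (b) accommodates the usual model of superspreading, in which a common profile is multiplied by a gamma-distributed individual factor (Lloyd-Smith *et al.*, 2005).

*Assumption 3 (Environment).* There is a $\theta_{\min}>0$ with $\theta_{\min}\le\theta_j\le1$ for all $j$. For each $s\in\{0,\dots,T\}$ there is an $\iota_s>0$ such that $\Xi_s\ge\iota_s$ almost surely and

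$$P(\Xi_s<\iota_s+\varepsilon,\ \theta_j>1-\varepsilon\text{ for all } s<j\le T)>0\quad\text{for every }\varepsilon>0 .$$

Apart from this support condition, the environment may have any serial dependence. In the absence of transmission shocks, the assumption says only that outside pressure is bounded away from zero.

None of the assumptions restricts the proportion of infections that go unconfirmed. Unconfirmed persons may be more or less infectious than confirmed ones, and they may have any pattern of latency within the $L$ days.

### 2.3. Identifying the Ascertainment Rate

Take two structures that satisfy Assumptions 1–3 and generate the same distribution of $(Y_0,\dots,Y_T)$. Primes denote the second one. The argument has three steps, and its conclusion is stated as Theorem 1.

I use uniqueness of Laplace transforms, the identity theorem for analytic functions, and the following consequence of Hadamard's factorization theorem. *If two nonzero entire functions of exponential type have the same zeros, counted with multiplicity, their ratio is $e^{a+bz}$.*

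The use of extreme events in the first step is a form of identification at infinity (Chamberlain, 1986). The use of Laplace transforms follows the spirit of Elbers and Ridder (1982). Fefferman (1994) used analytic continuation to recover a different nested structure, a neural network.

*Isolating the Promptly Confirmed*

Fix $s\in\{0,\dots,T\}$. Set $h_t=0$ for $t<s$, fix $h_t\in(0,1]$ for $t>s$, and let $h_s=x$ vary. Write $G(x)$ for the resulting value of (3).

The function $G(x)$ is real analytic on $(0,\infty)$. To see this, note that $u^\theta_r$ does not depend on $x$ when $r>s$. At any $x_0>0$, Assumption 1 gives $u_s^\theta>0$. It then gives $u^\theta_r\ge\Psi_r(\theta u^\theta)>0$ successively for $r=s-1,\dots,s_0$.

The vector $\theta$ ranges over a compact cube, and the functions (1) are holomorphic in arguments with positive real part. Downward induction on $r$ therefore gives a complex disc around $x_0$ on which every $u_r^\theta$ with $r\le s$ is jointly continuous in $(\theta,x)$, is holomorphic in $x$, and has positive real part. On this disc the integrand in (3) is holomorphic and bounded by one, which proves analyticity. Since $G=G'$ on $(0,1]$, it follows that $G=G'$ on $(0,\infty)$.

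I next show that

$$\lim_{x\to\infty}\frac{-\log G(x)}{x}=\phi_s+\iota_sX_{ss}(u). \tag{4}$$

For $r>s$, the middle expression in (2) is increasing in $\theta u^\theta$, because $h_t\le1$ for $t>s$. Hence $u_r^\theta\le u_r\le 1$ for $r>s$, by downward induction. This gives $u^\theta_s\ge xX_{ss}(\theta u^\theta)\ge xX_{ss}(u)$. Thus $\Xi\cdot u^\theta\ge\iota_sxX_{ss}(u)$, so the lower limit in (4) is at least the right side.

For the reverse inequality, (2) gives $u_s^\theta\le1+xX_{ss}(\theta u^\theta)$. For $r<s$ it gives

$$u_r^\theta\le1+x\,E_r\big[\exp\{-\Lambda_s\theta_{\min}xX_{ss}(u)\}\,1\{D=s\}\big]=o(x). \tag{5}$$

The last equality is dominated convergence, since $\Lambda_s>0$ when $D=s$. It holds uniformly in $\theta$.

Restrict the expectation in (3) to the event in Assumption 3, intersected with $\{\max_r\Xi_r\le C\}$. For large $C$ this event has positive probability. On it, $X_{ss}(\theta u^\theta)\le X_{ss}(u)+\eta(\varepsilon)$, where $\eta(\varepsilon)\to0$ by continuity in $\theta$. So the upper limit in (4) is at most $\phi_s+(\iota_s+\varepsilon)(X_{ss}(u)+\eta(\varepsilon))$. Letting $\varepsilon\to0$ proves (4).

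Applying (4) to both structures yields

$$\phi_s+\iota_sX_{ss}(u)=\phi'_s+\iota'_sX'_{ss}(u'). \tag{6}$$

Both sides are real analytic in positive $(h_{s+1},\dots,h_T)$, so (6) holds for all positive values. For $s<T$, let $h_{s+1}\to\infty$. Then $u_{s+1}$ and $u'_{s+1}$ diverge, and both transforms vanish by Assumption 1. Hence $\phi_s=\phi_s'$.

Define $c_s=\iota_s/\iota'_s$ for $0\le s<T$, let $c_T=Q'_T(D=T)/Q_T(D=T)$, and let $c_j=1$ for $j>T$. Let $\tilde Q_s$ be $1/c_s$ times the distribution of $((c_j\Lambda_j)_j,D)$ under $Q'_s$. This is a finite measure. Define $\tilde\Psi_s$ and $\tilde X_{st}$ from $\tilde Q_s$ as in (1), and put $\tilde u_s=u'_s/c_s$. Then, for $0\le s\le T$ and all positive $h$,

$$\tilde u_s=\tilde\Psi_s(\tilde u)+\sum_{t=s}^Th_t\tilde X_{st}(\tilde u),\qquad \tilde X_{ss}(\tilde u)=X_{ss}(u). \tag{7}$$

*Recovering the Chains of Transmission*

This step shows that

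$$\tilde u_t=u_t\quad\text{for }1\le t\le T\text{ and all positive }h. \tag{8}$$

First note that (2), with $\theta\equiv1$, can be solved for $h$. The solution is $h_j=H_j(u)$, where, downward from $j=T$,

$$H_j(u)=\frac{u_j-\Psi_j(u)-\sum_{k>j}H_k(u)X_{jk}(u)}{X_{jj}(u)}. \tag{9}$$

The function $H_j$ is real analytic on the positive orthant and depends only on $u_j,\dots,u_T$. The map $(h_{t+1},\dots,h_T)\mapsto w=(u_{t+1},\dots,u_T)$ has a triangular Jacobian with positive diagonal. So it carries the positive orthant one-to-one onto a connected open subset $W$ of that orthant.

Claim (8) holds for $t=T$ by (7). Suppose that it holds for all indices above $t$, where $1\le t<T$. Then

$$u_t=h_tX_{tt}(w)+A(w),\qquad \tilde u_t=h_tX_{tt}(w)+\tilde A(w),$$

where

$$A=\Psi_t+\sum_{j>t}H_jX_{tj},\qquad \tilde A=\tilde\Psi_t+\sum_{j>t}H_j\tilde X_{tj}.$$

Put $g=\tilde A-A$, so that $\tilde u_t=u_t+g(w)$. The second equation in (7), applied with $s=t-1$, becomes

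$$X_{t-1,t-1}(x,w)=\tilde X_{t-1,t-1}(x+g(w),w)\qquad\text{for } w\in W,\ x>A(w). \tag{10}$$

Write the profile of a promptly confirmed member of cohort $t-1$ as $(\lambda,\ell)$. Here $\lambda=\Lambda_t>0$ and $\ell=(\Lambda_{t+1},\dots,\Lambda_T)$. Define

$$\mu(\cdot)=Q_{t-1}(D=t-1,\ \lambda\in\cdot),\qquad K(\lambda,w)=E_{t-1}[e^{-\ell\cdot w}\mid\lambda,\ D=t-1].$$

Define $\tilde\mu$ and $\tilde K$ from $\tilde Q_{t-1}$ in the same way. Both sides of (10) are Laplace transforms in $x$, so for each $w\in W$,

$$K(\lambda,w)\,\mu(d\lambda)=e^{-\lambda g(w)}\tilde K(\lambda,w)\,\tilde\mu(d\lambda).$$

Hence $\mu$ and $\tilde\mu$ are equivalent, with a density $\rho=d\tilde\mu/d\mu>0$. Apply the identity on a countable dense subset of $W$ and use continuity. For all $\lambda$ in a set $J$ of full $\mu$-measure,

$$K(\lambda,w)/\tilde K(\lambda,w)=\rho(\lambda)e^{-\lambda g(w)}\quad\text{for all }w\in W. \tag{11}$$

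Under either version of Assumption 2, the conditional distribution of $\ell$ given $\lambda$ has bounded support. We may take this to hold in both structures for every $\lambda\in J$.

Fix $w_0\in W$ and a real direction $e$, and set $w=w_0+ze$. As functions of $z$, $K$ and $\tilde K$ are entire and of exponential type. Their ratio $f_\lambda(z)$ is meromorphic on $\mathbb C$. For real $z$ near zero, (11) gives

$$\frac{1}{f_\lambda}\frac{df_\lambda}{dz}=-\lambda\,\frac{d}{dz}\,g(w_0+ze). \tag{12}$$

The residue of the left side at any point is an integer, the order of $f_\lambda$ there. There are two cases.

- Suppose that both structures satisfy version (a). Then all the functions in (1) are entire. By (9), $g(w_0+ze)$ extends to a meromorphic function on $\mathbb C$. The derivative of a meromorphic function has zero residues, so $f_\lambda$ has no zeros or poles.
- Otherwise, one structure satisfies version (b), so $\mu$ has no atoms. Then $J$ is uncountable and contains $\lambda$ and $\lambda^*$ with irrational ratio. By (12), the logarithmic derivatives of $f_\lambda$ and $f_{\lambda^*}$, divided by $\lambda$ and $\lambda^*$ respectively, are the same meromorphic function. Their integer residues $n$ and $n^*$ at any point satisfy $n/\lambda=n^*/\lambda^*$, so both are zero. Again $f_\lambda$ has no zeros or poles.

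In both cases Hadamard's theorem gives $f_\lambda(z)=e^{a+bz}$. By (12), $g$ is affine along the line near $w_0$. Since $w_0$ and $e$ are arbitrary and $W$ is connected, $g$ is affine on $W$. That is,

$$\tilde u_t=u_t+\beta_0+\sum_{j>t}\beta_ju_j \tag{13}$$

for all positive $h$. By continuity, (13) holds for all $h\ge0$.

Setting $h=0$ gives $\beta_0=0$. Now fix $j>t$, set $h_j=x$, and set the other coordinates of $h$ to zero. Then $u_i=0$ for $i>j$ and $u_j=xQ_j(D=j)$. The estimate (5) shows that $u_r$ and $\tilde u_r$ are $o(x)$ for $r<j$. Dividing (13) by $x$ and letting $x\to\infty$ gives $\beta_j=0$. This completes the induction and proves (8).

By (7), (8) and analyticity, $\tilde X_{ss}=X_{ss}$ on the positive orthant for every $s\ge 0$. The last coordinate on which $X_{00}$ depends is $u_L$, and the last on which $\tilde X_{00}$ depends is $u_{L'}$. Hence $L=L'$.

*Separating Late Confirmations from New Infections*

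One ambiguity remains. A positive test might belong to a person infected some days ago, or to someone whom she has just infected. The bound on duration resolves it.

Fix $t$ with $1\le t\le T-2L$ and put $m=t+L$. Assumptions 1 and 2 imply that $D\le m$ for every confirmed member of cohort $t$. So the identity $g=0$ reads

$$(\tilde\Psi_t-\Psi_t)+\sum_{k=t+1}^{m}H_k\,(\tilde X_{tk}-X_{tk})=0\quad\text{on }W. \tag{14}$$

The terms in parentheses depend only on $u_{t+1},\dots,u_{t+L}$. To show that each vanishes, I prove the following statement for $j=m+1,m,\dots,t+1$.

> $(S_j)$ Suppose that $\gamma_0+\sum_{k=j}^m\gamma_kH_k=0$ on an open box in the positive orthant of $(u_{t+1},\dots,u_T)$. Suppose that the $\gamma$'s are real analytic and do not depend on any $u_i$ with $i\ge j+L$. Then all the $\gamma$'s vanish on the box.

Statement $(S_{m+1})$ is trivial. Assume $(S_{j+1})$ and consider a relation as in $(S_j)$. If $\gamma_j\equiv0$, then $(S_{j+1})$ gives the conclusion. Otherwise, divide by $\gamma_j$ on a smaller box where it has no zeros. This gives

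$$H_j=\delta_0+\sum_{k=j+1}^m\delta_kH_k,$$

where the $\delta$'s do not depend on any $u_i$ with $i\ge j+L$.

Differentiate with respect to $u_j$. By (9), $\partial_jH_j=1/X_{jj}$, and $\partial_jH_k=0$ for $k>j$. Therefore

$$\Big(\partial_j\delta_0-\frac1{X_{jj}}\Big)+\sum_{k=j+1}^m(\partial_j\delta_k)H_k=0 .$$

These coefficients do not depend on any $u_i$ with $i\ge j+1+L$. So $(S_{j+1})$ gives $1/X_{jj}=\partial_j\delta_0$. The right side does not depend on $u_{j+L}$, which is one of the coordinates because $j+L\le t+2L\le T$. But Assumption 2 gives

$$\partial_{j+L}X_{jj}=-E_j\big[\Lambda_{j+L}e^{-\Lambda\cdot u}1\{D=j\}\big]<0 .$$

This contradiction proves $(S_j)$.

Applying $(S_{t+1})$ to (14) gives $\tilde\Psi_t=\Psi_t$ and $\tilde X_{tk}=X_{tk}$ for $k>t$. The case $k=t$ was obtained above.

By uniqueness of Laplace transforms, $\tilde Q_t$ and $Q_t$ agree on $\{D=k\}$ for each finite $k$. The equality $\tilde\Psi_t=\Psi_t$ says that their $\Lambda$-marginals differ only by a point mass at zero. Confirmed persons have $\Lambda\ne0$, so subtraction shows that the two measures also agree on $\{D=\infty,\Lambda\ne0\}$. Thus they agree on $\{\Lambda\ne0\}$, and in particular $q'_t=c_tq_t$. This establishes the main result.

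**Theorem 1.** *Let two structures satisfy Assumptions 1–3 and generate the same distribution of $(Y_0,\dots,Y_T)$. Then $L=L'$, and $\phi_t=\phi'_t$ for $0\le t<T$. There are constants $c_j>0$ such that, for $1\le t\le T-2L$ and every Borel set $B\subset\{\Lambda\neq0\}$,*

$$Q'_t\big[((c_j\Lambda_j)_j,D)\in B\big]=c_t\,Q_t\big[(\Lambda,D)\in B\big].$$

*Hence the ascertainment rate $p_t$ and the delay distribution $\pi_t$ are point identified for these days.*

*If one maintains that $q_s=1$ for all $s$, then $c_t=1$ for these days. In that case the entire joint distribution $Q_t$ of infectiousness and confirmation is point identified for $1\le t\le T-3L$.*

### 2.4. Bounding the Infection Rate and Rates of Severe Illness

Let $N_s$ be the expected number of persons infected on day $s$, assumed finite. Let $N^*_s=q_sN_s$ be the expected number of them who ever become infectious. Then

$$E(Y_t)=\phi_t+\sum_{s\le t}N_s^*\pi_s(t). \tag{15}$$

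Solving (15) requires an initial condition. Either of the following suffices.

*New Epidemic.* No one is infected before day 0, and the first two cohorts have the same delay distribution, so $\pi_0(j)=\pi_1(j+1)$. Then (15), for $t\le T-2L$, is a triangular system with identified coefficients and positive diagonal. It determines $N_0^*,\dots,N^*_{T-2L}$.

*Stationary Epidemic.* The process runs on all integer days, $\phi_t$ and $N_t$ are constant, and the $Q_s$ differ only by a shift of dates. Take $s_0=-L$. Then $N^*=(E(Y_t)-\phi)/p$.

Let $S$ be the population size. Let $P(C_d=1)=S^{-1}\sum_{t=0}^dN_t$ be the rate of infection during days $0,\dots,d$. For $d\le T-2L$, the quantity $I_d=S^{-1}\sum_{t=0}^dN^*_t$ is point identified.

Persons with $\Lambda=0$ leave no trace in the record, as the following *rescaling* shows. Choose numbers $k_s\ge q_s$, and multiply $\Xi_s$ and every person's day-$s$ infectiousness by $k_s$. Let a member of cohort $s$ draw her rescaled pair from $Q_s(\cdot\mid\Lambda\neq0)$ with probability $q_s/k_s$, and give her the pair $(0,\infty)$ otherwise.

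By (2), $u_s^\theta$ becomes $u_s^\theta/k_s$, so (3) is unchanged. The assumptions and the distributions $\pi_s$ are preserved, while $N_s$ becomes $k_sN_s$. Taking $k_s=q_s/q$, for any $q\in(0,1]$, makes every infectious share equal to $q$ and preserves either initial condition. The infection rate becomes $I_d/q$. This yields the following bound.

**Corollary.** *Maintain Assumptions 1–3 and either initial condition. Suppose that at most a fraction $\kappa<1$ of each cohort never becomes infectious. For $d\le T-2L$, the sharp bound on the infection rate is*

$$I_d\le P(C_d=1)\le \frac{I_d}{1-\kappa}. \tag{16}$$

*If $\kappa=0$, the infection rate is point identified.*

The fraction $\kappa$ is not the share of asymptomatic infections. Asymptomatic persons who can transmit, however weakly, are counted in $I_d$.

Now let $P(V_d=1)$ be the accurately reported population rate of a severe outcome, such as death, arising from these infections. By (16), the rate of that outcome conditional on infection lies between $(1-\kappa)P(V_d=1)/I_d$ and $P(V_d=1)/I_d$.

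### 2.5. Dropping the Bound on Infectiousness

The conclusion of Theorem 1 fails without Assumption 2. The construction below absorbs hidden generations into observed ones. Sornette and Werner (2005) and Saichev and Sornette (2006) used that idea for undetected earthquakes.

Take any structure that satisfies Assumptions 1 and 3 with $\theta\equiv1$, and let $a_j=Q_j(D<\infty)$. Attach to each confirmed person all her descendants, infected by day $T$, who can be reached from her through unconfirmed persons only and who are themselves unconfirmed. For $j\le T$, let $\bar\Lambda_j$ be $a_j$ times the total day-$j$ infectiousness of this group, including her own. For $j>T$, let $\bar\Lambda_j=\Lambda_j$.

Condition on the group and its profiles. By Poisson thinning, the numbers of confirmed persons whom it infects directly are independent Poisson variables with means $\bar\Lambda_j$. Their pairs are independent draws from $Q_j(\cdot\mid D<\infty)$.

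Treat outside infection in the same way. Let $\bar\Xi_j$ be $a_j$ times the sum of $\Xi_j$ and the day-$j$ infectiousness of all unconfirmed persons with no confirmed ancestor.

The confirmed persons alone then form an epidemic of the kind described in Section 2.1, with the same record. Assumptions 1 and 3 hold for it, because $\bar\Lambda_j\ge a_j\Lambda_j$ and $\bar\Xi_j\ge a_j\Xi_j$. This proves the following.

**Proposition 1.** *If Assumption 2 is dropped, every structure with $\theta\equiv1$ is observationally equivalent to one in which every infection is confirmed.*

## 3. Data

Theorem 1 uses only daily counts of positive tests. It needs no counts of negative tests and no validation study. It does need the joint distribution of the counts, which can be learned in two ways.

One may observe $n$ localities that share a structure and evolve independently. They may differ without being observed to do so, through their environments. Alternatively, one may observe one long stationary and ergodic series, and use its blocks of $T+1$ consecutive days. A single wave in a single state, such as each of those examined by Manski and Molinari (2021), provides neither kind of data.

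## 4. Results

This section reports what finite samples can establish about $p_t$, for a fixed $t$ with $1\le t\le T-2L$. Let $P_\sigma$ be the probability mass function of the record under structure $\sigma$. Let $\hat P_n$ be the empirical mass function from $n$ independent localities, and let $\|\cdot\|$ be the $\ell^2$ norm.

Give structures with common $s_0$ and $L$ the topology of weak convergence. The map $\sigma\mapsto P_\sigma$ is continuous. Indeed, suppose that $\sigma_k\to\sigma$ and $\theta_k\to\theta$. Downward induction in (2) shows that $u^{\theta_k}$, computed under $\sigma_k$, converges to $u^\theta$. Hence the generating functions (3) converge pointwise. The mass functions then converge in $\ell^1$ by Scheffé's lemma, and so in $\ell^2$.

Let $\Theta$ be a compact set of such structures, all satisfying Assumptions 1–3. For an example, fix a small $\varepsilon>0$ and impose the following closed conditions.

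- All $\phi_s$, $\Xi_s$ and $\Lambda_j$ are at most $1/\varepsilon$.
- The numbers $\theta_{\min}$ and $\iota_s$, and the values of infectiousness that Assumption 1 requires to be positive, are at least $\varepsilon$.
- The events $\{D=s,\Lambda_{s+L}\ge\varepsilon\}$ and $\{\Xi_s=\iota_s,\ \theta_j=1\text{ for }j>s\}$ have probability at least $\varepsilon$.

Fix $\alpha\in(0,1)$ and put $r_n=(\alpha n)^{-1/2}$. Let $CI_n$ be the smallest closed interval containing $p_t(\sigma)$ for all $\sigma\in\Theta$ with $\|P_\sigma-\hat P_n\|\le r_n$. Since $E\|\hat P_n-P_\sigma\|^2\le1/n$, Markov's inequality shows that the true structure meets this condition with probability at least $1-\alpha$.

*The Upper Limit*

We have $p_t=Q_t(D<\infty)/q_t$. The numerator is continuous in $\sigma$. The denominator is lower semicontinuous, because $\{\Lambda\ne0\}$ is open. So $p_t$ is upper semicontinuous.

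Let $\sigma$ be the true structure, and suppose that $\sigma_k\in\Theta$ and $P_{\sigma_k}\to P_\sigma$. Every limit point of the sequence $\sigma_k$ generates $P_\sigma$. By Theorem 1, it has the same value of $p_t$. Compactness then gives $\limsup p_t(\sigma_k)\le p_t(\sigma)$. Consequently,

$$b_n(\sigma)\equiv\sup\{p_t(\sigma'):\sigma'\in\Theta,\ \|P_{\sigma'}-P_\sigma\|\le2r_n\}-p_t(\sigma)\to0 .$$

When $\|\hat P_n-P_\sigma\|\le r_n$, the upper end of $CI_n$ exceeds $p_t(\sigma)$ by at most $b_n(\sigma)$.

*The Lower Limit*

Suppose that there is a function $\omega$, with $\omega(x)\to0$ as $x\to0$, such that throughout $\Theta$

$$Q_t(0<|\Lambda|<x)\le\omega(x). \tag{17}$$

If $\sigma_k\to\sigma$ in $\Theta$, then $\limsup q_t(\sigma_k)\le Q_t(|\Lambda|\ge x)+\omega(x)$ for every $x>0$. So $q_t$ and $p_t$ are continuous on $\Theta$. Compactness and Theorem 1 imply that

$$\sup\{|p_t(\sigma)-p_t(\sigma')|:\sigma,\sigma'\in\Theta,\ \|P_\sigma-P_{\sigma'}\|\le r\}\to0\quad\text{as }r\to0. \tag{18}$$

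Taking $r=2r_n$ bounds the length of $CI_n$.

Some restriction beyond Assumptions 1–3 is necessary. The argument is of the type used by Bahadur and Savage (1956) and Donoho (1988). Let $\underline p_n\in[0,1]$ be a lower confidence limit with coverage at least $1-\alpha$ at every structure satisfying those assumptions.

Take any such structure $\sigma$. Apply the rescaling of Section 2.4, with $k_t=k\ge1$ and the other factors equal to one. Then give the noninfectious members of cohort $t$ infectiousness $\eta>0$ on day $t+1$, keeping $D=\infty$. The new structure satisfies the assumptions and has $p_t\le1/k$.

As $\eta\to0$, its distribution of the sample converges in total variation to that under $\sigma$. Hence $\underline p_n\le1/k$ with probability at least $1-\alpha$ under $\sigma$. Now let $k\to\infty$. These arguments prove the following.

**Theorem 2.**

*(i) For every $n$ and every $\sigma\in\Theta$, with probability at least $1-\alpha$, the interval $CI_n$ covers $p_t(\sigma)$ and its upper end exceeds $p_t(\sigma)$ by at most $b_n(\sigma)$. Moreover, $b_n(\sigma)\to0$.*

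*(ii) Under (17), the length of $CI_n$ is bounded by a nonrandom sequence that tends to zero.*

*(iii) Any lower confidence limit that is valid under Assumptions 1–3 alone equals zero with probability at least $1-\alpha$, at every structure and every sample size.*

An upper limit on ascertainment corresponds to a lower limit on infections. Thus the asymmetry that Manski and Molinari found between the two bounds persists, but it has become a matter of statistical inference. Closing the gap takes a bound on the share of barely infectious persons. It takes no comparison between the tested and the untested.

For a stationary ergodic series, the empirical distribution $\hat P$ of blocks converges to $P_\sigma$ almost surely. If $\hat\sigma$ minimizes $\|P_{\sigma'}-\hat P\|$ over $\Theta$, then $\|P_{\hat\sigma}-P_\sigma\|\le2\|\hat P-P_\sigma\|$. Under (17), statement (18) therefore shows that $p_t(\hat\sigma)$ is strongly consistent.

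## 5. Discussion

The identifying power comes from transmission, and three features of the model deserve scrutiny.

First, a person's profile and date of confirmation are independent of who infected her. This excludes a community that is never tested and that spreads infection only among its own members.

Second, localities share the distributions $Q_s$. Testing may change freely over time, but unobserved differences between localities enter only through importation and transmission.

Third, the environment does not respond to the locality's own epidemic. Common changes in policy or immunity are absorbed by $Q_s$, but random local depletion of susceptibles is not. The model is therefore suited to populations that are large relative to their outbreaks.

I have not derived rates of convergence or an efficient way to compute $CI_n$. The proof uses analytic continuation and the extremes of the environment, so precision may be poor without further restrictions. Theorem 1 does show that a parametric model satisfying the assumptions identifies ascertainment for reasons that do not depend on its functional form.

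## 6. Conclusion

Selective testing need not leave the infection rate unidentified. When infectiousness is bounded, the distribution of confirmed counts determines how many infectious persons were missed. Random testing remains the most direct way to learn that number. Where it is unavailable, the dependence among local daily counts is a second source of information, and agencies can preserve it by publishing counts for small areas.
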